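\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title[Wave kernel on noncompact symmetric spaces]
{Wave kernel on noncompact symmetric spaces:\\ a proof without parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E30, 35L05, 43A85, 43A90}
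\keywords{noncompact symmetric space, wave kernel, dispersive property,
energy inequality, rotation vector fields}

\begin{abstract}
We give a short proof of the pointwise kernel estimates and of the
dispersive property obtained by Anker and Zhang for the wave equation on
noncompact symmetric spaces of any rank, including the critical regularity.
It involves no parametrix, no decomposition of the Weyl chambers and no
analysis of critical points. Well inside the light cone, the kernel is
treated as an average of one-dimensional Fourier transforms of symbols.
Elsewhere, the energy inequality reduces it to the Euclidean wave kernel.
The argument also covers dimension two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the sharp-in-time
estimates of Anker and Zhang \cite{AnZh24} for the wave equation on
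noncompact symmetric spaces. In the Euclidean setting, estimates of this kind
go back to Strichartz \cite{Stri70}, and they are the usual starting point
for the study of semi-linear equations.

On hyperbolic spaces \cite{Tat01,APV12,AnPi14}, and on $G/K$ with $G$
complex \cite{Zha21}, one can rely on explicit formulas or expansions for the
spherical functions. The general case was settled in \cite{AnZh24}. There the
wave kernel is expressed through the Poisson kernel in complex time, studied
earlier in \cite{CGM01}, and the latter is estimated with three tools: a
barycentric decomposition of the Weyl chambers, the stationary phase method
in several variables, and the Hadamard parametrix. The same tools are applied
to the Schr\"odinger equation in \cite{AMPVZ23}. More recently, Kuznetsova
and Song \cite{KuSo25} have used polar coordinates in the spectral variable
to treat the shifted wave equation, for multipliers which decay fast enough.
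At the critical regularity and in general rank, we know of no proof other
than the original one.

Let $\Delta$ be the Laplace--Beltrami operator of a noncompact symmetric
space $\X=G/K$ with dimension $d\ge2$, rank $\ell$ and dimension at infinity
$D$ (the notation is recalled in Section~\ref{S2}). Set
\begin{align*}
  W_t^\sigma=(-\Delta)^{-\frac\sigma2}e^{it\sqrt{-\Delta}},\qquad
  \widetilde W_t^\sigma=C_\sigma W_t^\sigma,\qquad
  C_\sigma=\frac{e^{\sigma^2}}{\Gamma(\frac{d+1}2-\sigma)},
\end{align*}
and let $\omega_t^\sigma$ and $\widetilde\omega_t^\sigma$ be the convolution
kernels of these two operators. We prove both main results of \cite{AnZh24}.

\begin{theorem}[Pointwise kernel estimates]\label{main1}
Let $N\ge\frac D2+d+4+\frac{\max\{d,D\}-\ell}2$. There is a constant $C>0$
such that, whenever $\re\sigma=\frac{d+1}2$, $t\in\R^*$ and $x\in\X$,
\begin{align*}
  |\widetilde\omega_t^\sigma(x)|
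  \le C\,(1+|x^+|)^N\,e^{-\langle\rho,x^+\rangle}
  \begin{cases}
    |t|^{-\frac{d-1}2}&\textnormal{if }0<|t|<1,\\
    |t|^{-\frac D2}&\textnormal{if }|t|\ge1.
  \end{cases}
\end{align*}
\end{theorem}

\begin{theorem}[Dispersive property]\label{main2}
Given $2<q,\widetilde q<+\infty$ and
$\sigma\ge(d+1)\max(\frac12-\frac1q,\frac12-\frac1{\widetilde q})$, there is
a constant $C>0$ such that
\begin{align*}
  \|W_t^\sigma\|_{L^{\widetilde q'}(\X)\to L^q(\X)}\le C
  \begin{cases}
    |t|^{-(d-1)\max(\frac12-\frac1q,\frac12-\frac1{\widetilde q})}
      &\textnormal{if }0<|t|<1,\\
    |t|^{-\frac D2}&\textnormal{if }|t|\ge1.
  \end{cases}
\end{align*}
\end{theorem}

\begin{remark}
In \cite{AnZh24} these theorems are stated for $d\ge3$. The proof below gives
them for $d=2$ too, with no logarithmic loss. Our exponent $N$ does not
exceed the one which comes out of \cite[Section~3.2]{AnZh24}.
\end{remark}

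Here is an outline of the argument. We cut the kernel into dyadic pieces with
respect to $\nu=\sqrt{|\lambda|^2+|\rho|^2}-|\rho|$, the distance to the
bottom of the spectrum of $\sqrt{-\Delta}$. There are two cases, and each of
them covers small and large times together.
\begin{itemize}[leftmargin=*]
\item If the frequency is low, or if $|x|\le\frac{|t|}2$, we integrate by
parts in $\nu$. The Plancherel density need not be a symbol, but its
restrictions to the rays issued from the origin are symbols, uniformly in the
direction. Along each ray the phase is linear in $\nu$, up to a term which
can be moved to the amplitude.
\item If the frequency is high and $|x|>\frac{|t|}2$, any power of $1+|t|$
may be lost, and it is enough to gain the factor $|x|^{-(d-1)/2}$. This
factor appears in the radial Sobolev inequality, which costs one derivative
in $L^2$. After multiplication by the square root of the volume density, a
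$K$-invariant wave on $\X$ solves a Euclidean wave equation with a bounded
potential. Its difference with the free wave therefore gains one derivative,
by the energy inequality. As a result the dyadic differences are absolutely
summable, and the cancellation required at the critical regularity has to be
checked in $\R^d$ only.
\end{itemize}

Several of these ingredients are known. The distinction according to the size
of $\frac{|x|}{|t|}$ is taken from \cite{AnPi14,AnZh24}. Polar coordinates
are used in \cite{KuSo25}, and radial integrations by parts occur in the
easier ranges of \cite{AnZh24,AMPVZ23}. The conjugation to a Euclidean
operator with a potential was applied to radial Strichartz estimates in
\cite{BaDu07,Pie08}, and it serves in \cite[Appendix~B]{AnZh24} to construct
the parametrix. The radial Sobolev inequality is due to Strauss
\cite{Stra77}. Combining it with rotation fields and energy estimates, in
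place of a parametrix, is Klainerman's method \cite{Kla85,Kla01}. Our
contribution is the comparison with the Euclidean kernel
(Propositions~\ref{waves} and~\ref{kernels}) and the reduction of all other
ranges to a single one-dimensional integral (Proposition~\ref{inside}). No
result of \cite{AnZh24} is used.

Section~\ref{S2} contains the textbook facts that we need, followed by the
comparison between waves on $\X$ and on its tangent space. We prove
Theorem~\ref{main1} in Section~\ref{S3} and Theorem~\ref{main2} in
Section~\ref{S4}. For the applications of the latter to the Strichartz
inequality and to semi-linear equations, see \cite[Section~5]{AnZh24}.

\section{Preliminaries}\label{S2}

The facts quoted without proof in the first two subsections can be found in
\cite[Chapters~I, II and~IV]{Hel00} and \cite[Chapters~4 and~6]{GaVa88}.

\subsection{Notations}

Throughout, $G$ is a connected noncompact semisimple Lie group with finite
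center, $K$ is a maximal compact subgroup and
$\mathfrak g=\mathfrak k\oplus\fp$ is the Cartan decomposition. The metric on
$\fp\simeq\R^d$ and on $\X=G/K$ comes from the Killing form. We fix a maximal
abelian subspace $\fa\subset\fp$, of dimension $\ell$, and a positive chamber
$\fa^+$. We write $\Sigma^+$ for the set of positive roots, $\Sigma_r^+$ for
the reduced ones, $m_\alpha$ for the multiplicities, and
\begin{align*}
  \rho=\tfrac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad
  d=\ell+\sum_{\alpha\in\Sigma^+}m_\alpha,\qquad
  D=\ell+2|\Sigma_r^+|.
\end{align*}
Each $x\in G$ lies in $K(\exp x^+)K$ for a unique $x^+\in\overline{\fa^+}$,
and $|x|=|x^+|$ is the distance from $xK$ to the origin. One has
$\langle\rho,x^+\rangle\gtrsim|x|$ and, for $K$-bi-invariant functions
$g\ge0$,
\begin{align}\label{volume}
  \int_Gdx\,g(x)\lesssim\int_{\fa^+}dH\,e^{2\langle\rho,H\rangle}g(\exp H).
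\end{align}

The map $X\mapsto(\exp X)K$ is a diffeomorphism from $\fp$ onto $\X$, and we
use it to identify functions on these two spaces. Thus $x=\exp X$,
$|x|=|X|$, and $K$-invariant functions on $\X$ correspond to
$\Ad K$-invariant functions on $\fp$. We reserve the word \emph{radial} for
functions of $|X|$ alone. The Riemannian measure is $dx=J(X)\,dX$, where
\begin{align}\label{jacobian}
  J(X)=\prod_{\alpha\in\Sigma^+}
  \Big(\frac{\sinh\langle\alpha,x^+\rangle}{\langle\alpha,x^+\rangle}
  \Big)^{m_\alpha}.
\end{align}
The symbols $\nabla$, $\dive$ and $\Delta_\fp$ refer to the Euclidean space
$\fp$. We set $P=\sqrt{-\Delta}$ and $P_\fp=\sqrt{-\Delta_\fp}$, and we
denote the unit spheres by $S(\fa)$ and $S(\fp)$.

\subsection{Spherical Fourier analysis on $\X$}

For $\lambda\in\fa$, the spherical function $\varphi_\lambda$ is given by
Harish-Chandra's formula
\begin{align}\label{HC}
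  \varphi_\lambda(x)=\int_Kdk\,e^{\langle i\lambda+\rho,A(kx)\rangle},
\end{align}
where the Iwasawa projection $A:G\to\fa$ is smooth and satisfies
$|A(kx)|\le|x|$. One has
$|\varphi_\lambda(x)|\le\varphi_0(x)\lesssim
(1+|x|)^{(D-\ell)/2}e^{-\langle\rho,x^+\rangle}$. Together with
\eqref{jacobian}, this gives
\begin{align}\label{Phi}
  \varphi_0(x)+J(X)^{-\frac12}\lesssim
  \Phi(x):=(1+|x|)^{\frac{\max\{d,D\}-\ell}2}e^{-\langle\rho,x^+\rangle}.
\end{align}
The spherical transform of a $K$-invariant function
$g\in\mathcal C_c^\infty(\X)$ is
$\mathcal Hg(\lambda)=\int_\X dx\,g(x)\varphi_{-\lambda}(x)$. For bounded
$F$, the inversion formula reads
\begin{align}\label{inversion}
  F(P)g(x)=C_0\int_\fa d\lambda\,|\bc(\lambda)|^{-2}\,\varphi_\lambda(x)\,
  F\big(\sqrt{|\lambda|^2+|\rho|^2}\big)\,\mathcal Hg(\lambda).
\end{align}
If $F$ has compact support, the convolution kernel of $F(P)$ is the same
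integral with $\mathcal Hg$ replaced by $1$.

By the formulas of Gindikin--Karpelevi\v c and of Stirling,
\begin{align*}
  |\bc(\lambda)|^{-2}=\prod_{\alpha\in\Sigma_r^+}
  h_\alpha(\langle\alpha,\lambda\rangle),
\end{align*}
where $v^{-2}h_\alpha(v)$ is a smooth symbol on $\R$ of order
$m_\alpha+m_{2\alpha}-2$. In particular,
\begin{align}\label{halpha}
  |(v\partial_v)^nh_\alpha(v)|\lesssim
  \Big(\frac{|v|}{1+|v|}\Big)^2(1+|v|)^{m_\alpha+m_{2\alpha}}
  \qquad\forall\,n\in\mathbb N.
\end{align}

\begin{lemma}\label{rays}
For every $n\in\mathbb N$, uniformly in $r>0$ and $\theta\in S(\fa)$,
\begin{align*}
  \big|(r\partial_r)^n\{r^\ell\,|\bc(r\theta)|^{-2}\}\big|
  \lesssim r^D(1+r)^{d-D}.
\end{align*}
\end{lemma}

\begin{proof}
On a function of $v=r\langle\alpha,\theta\rangle$, the operator $r\partial_r$
acts as $v\partial_v$. The right-hand side of \eqref{halpha} increases with
$|v|$, and $|v|\le|\alpha|r$. The Leibniz rule gives the result.
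\end{proof}

\subsection{Comparison with waves on the tangent space}

We first transfer the Laplacian to $\fp$ (compare
\cite[Proposition~B.1]{AnZh24}). Consider the operator
\begin{align*}
  Lf=-J^{-\frac12}\dive\big(J\,\nabla(J^{-\frac12}f)\big)=-\Delta_\fp f+Vf,
\end{align*}
where $V=\frac12\Delta_\fp\log J+\frac14|\nabla\log J|^2$. Its first
expression shows that $\langle Lf,f\rangle_{L^2(\fp)}\ge0$ for every
$f\in\mathcal C_c^\infty(\fp)$, invariant or not.

\begin{lemma}\label{flat}
If $g\in\mathcal C^\infty(\X)$ is $K$-invariant, then
$-J^{\frac12}\Delta g=L(J^{\frac12}g)$. Moreover, $V$ and all its derivatives
are bounded on $\fp$.
\end{lemma}

\begin{proof}
The radial parts of $\Delta$ and $\Delta_\fp$ at $H\in\fa^+$ are respectively
\begin{align*}
  \Delta_\fa+\sum_{\alpha\in\Sigma^+}m_\alpha\coth\langle\alpha,H\rangle\,
  \partial_\alpha
  \qquad\text{and}\qquad
  \Delta_\fa+\sum_{\alpha\in\Sigma^+}
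  \frac{m_\alpha}{\langle\alpha,H\rangle}\,\partial_\alpha
\end{align*}
(see \cite[Chapter~II, \S3]{Hel00}). The gradient at $H$ of an
$\Ad K$-invariant function lies in $\fa$, so that
\begin{align}\label{gradient}
  \nabla\log J(H)=\sum_{\alpha\in\Sigma^+}m_\alpha
  \Big\{\coth\langle\alpha,H\rangle-\frac1{\langle\alpha,H\rangle}\Big\}
  \,\alpha.
\end{align}
Hence $\Delta g=\Delta_\fp g+\langle\nabla\log J,\nabla g\rangle
=J^{-1}\dive(J\nabla g)$ on $\fa^+$, and then on $\fp$ by invariance and
continuity. This is the first claim.

By \eqref{gradient} and invariance, $\nabla\log J$ is bounded. To bound the
higher derivatives, recall that $\mathfrak g$ carries an inner product for
which $\ad X$ is symmetric for all $X\in\fp$. The eigenvalues of $\ad X$ are
the numbers $\pm\langle\alpha,x^+\rangle$, each counted $m_\alpha$ times, and
$0$. Euler's product for $\sinh$ thus turns \eqref{jacobian} into
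\begin{align*}
  \log J(X)=\sum_{n\ge1}\log\det\Big(I+\frac i{\pi n}\ad X\Big).
\end{align*}
As $\tr\ad X=0$, the determinants are $1+O(n^{-2})$ on compact subsets of
$\fp_{\mathbb C}$, and we may differentiate termwise. For $k\ge2$ and
$Y\in\fp$, we get
\begin{align*}
  \partial_Y^k\log J(X)=(-1)^{k-1}(k-1)!\,\sum_{n\ge1}
  \tr\Big[\big((\ad X-i\pi n)^{-1}\ad Y\big)^k\Big].
\end{align*}
Since $\|(\ad X-i\pi n)^{-1}\|\le\frac1{\pi n}$, this is $O(|Y|^k)$ uniformly
in $X$. Mixed derivatives are bounded by polarization, and the second claim
follows.
\end{proof}

The next estimate replaces the parametrix. What matters is that no derivative
of $f$ occurs on its right-hand side. Set $n_0=\lfloor\frac{d+1}2\rfloor$ and
$M=3n_0+2$.

\begin{proposition}\label{waves}
Let $f\in\mathcal C_c^\infty(\fp)$ be radial and supported in the unit ball,
and let
\begin{align*}
  u(s,\cdot)=J^{\frac12}\cos(sP)(J^{-\frac12}f),\qquad
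  u_0(s,\cdot)=\cos(sP_\fp)f.
\end{align*}
Then, for all $s\in\R$ and $X\in\fp\smallsetminus\{0\}$,
\begin{align*}
  |u(s,X)-u_0(s,X)|\lesssim(1+|s|)^M\,|X|^{-\frac{d-1}2}\,\|f\|_{L^2(\fp)}.
\end{align*}
\end{proposition}

\begin{proof}
All norms in this proof are Euclidean. We may assume that $\|f\|_{L^2}=1$ and
$s\ge0$. The functions $u$ and $u_0$ are smooth, and they vanish for
$|X|>1+s$ by finite propagation speed \cite{CGT82}. According to
Lemma~\ref{flat}, their difference $w=u-u_0$ solves
\begin{align}\label{difference}
  (\partial_s^2+L)w=-Vu_0,\qquad w|_{s=0}=\partial_sw|_{s=0}=0.
\end{align}

We use the energy inequality in the following form. If $v$ is smooth,
vanishes for $|X|>1+s$ and has zero Cauchy data, and if $a\ge0$, then
\begin{align}\label{energy}
  \|(\partial_s^2+L)v(s)\|_{L^2}\lesssim(1+s)^a
  \quad\Longrightarrow\quad
  \|v(s)\|_{H^1}\lesssim(1+s)^{a+2}.
\end{align}
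Indeed, $E=(\|\partial_sv\|_{L^2}^2+\langle Lv,v\rangle)^{1/2}$ satisfies
$\partial_s(E^2)\le2E\,\|(\partial_s^2+L)v\|_{L^2}$ because $L\ge0$. Hence
$E\lesssim(1+s)^{a+1}$, then $\|v\|_{L^2}\lesssim(1+s)^{a+2}$, and finally
$\|\nabla v\|_{L^2}^2\le E^2+\|V\|_{L^\infty}\|v\|_{L^2}^2$.

Let $\Omega^n$ stand for any product of $n$ rotation fields
$X_i\partial_j-X_j\partial_i$, in orthonormal coordinates on $\fp$. We claim
that
\begin{align}\label{angular}
  \|\Omega^nw(s)\|_{H^1}\lesssim(1+s)^{3n+2}\qquad\forall\,n\in\mathbb N.
\end{align}
The rotation fields commute with $\Delta_\fp$ and annihilate the radial
function $u_0$. By \eqref{difference}, $-(\partial_s^2+L)\Omega^nw$ is
therefore the sum of $(\Omega^nV)u_0$ and of finitely many terms
$(\Omega^kV)(\Omega^{n-k}w)$ with $1\le k\le n$. Now $\|u_0(s)\|_{L^2}\le1$,
and $|\Omega^kV|\lesssim(1+s)^k$ for $|X|\le1+s$ by Lemma~\ref{flat}. If
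\eqref{angular} is known at all orders less than $n$, this sum is
$O((1+s)^{3n})$ in $L^2$, and \eqref{energy} yields \eqref{angular} at order
$n$. The claim follows by induction.

It remains to pass to pointwise values. For $v\in\mathcal C_c^\infty(\fp)$
and $R>0$,
\begin{align*}
  R^{d-1}\int_{S(\fp)}d\theta\,|v(R\theta)|^2
  \le2\int_R^{+\infty}dr\,r^{d-1}\int_{S(\fp)}d\theta\,
  |v(r\theta)|\,|\nabla v(r\theta)|
  \le\|v\|_{H^1}^2.
\end{align*}
The rotation fields span the tangent spaces of $S(\fp)$, and
$n_0>\frac{d-1}2$. The Sobolev embedding
$H^{n_0}(S(\fp))\subset L^\infty(S(\fp))$ thus gives
\begin{align*}
  |X|^{\frac{d-1}2}|w(s,X)|
  \lesssim\sum_{n\le n_0}\sum_{\Omega^n}\|\Omega^nw(s)\|_{H^1}
  \lesssim(1+s)^M,
\end{align*}
as required.
\end{proof}

\section{Pointwise estimates of the wave kernel}\label{S3}

Fix a smooth nonincreasing function $\chi$ on $\R$, equal to $1$ on
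$(-\infty,1]$ and to $0$ on $[2,+\infty)$. Then
$\psi(\nu)=\chi(\nu)-\chi(2\nu)$ is supported in $[\frac12,2]$, and
$\sum_{j\in\mathbb Z}\psi(2^{-j}\nu)=1$ for $\nu>0$. For $j\in\mathbb Z$,
$t\in\R^*$ and $\sigma\in\mathbb C$, set
\begin{align*}
  F_j(\mu)=\psi\big(2^{-j}(\mu-|\rho|)\big)\,\mu^{-\sigma}\,e^{it\mu}.
\end{align*}
Let $\omega_j$ be the kernel of $F_j(P)$ on $\X$, and let $\omega_j^\fp$ be
the kernel of $F_j(P_\fp)$ on $\fp$. We group the low and the high
frequencies:
\begin{align*}
  \omega_t^{\sigma,0}=\sum_{j\le0}\omega_j,\qquad
  \omega_t^{\sigma,\infty}=\sum_{j\ge1}\omega_j,\qquad
  \widetilde\omega_t^{\sigma,\infty}=C_\sigma\,\omega_t^{\sigma,\infty}.
\end{align*}
By Lemma~\ref{rays} and the Plancherel theorem, the first series converges in
$L^2(\X)$ for every $\sigma$, and so does the second one if
$\re\sigma>\frac d2$. In that case
$\omega_t^\sigma=\omega_t^{\sigma,0}+\omega_t^{\sigma,\infty}$ is an $L^2$
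function, and it suffices to bound the partial sums uniformly.

We write $A\lesssim_\sigma B$ when $A\le C(1+|\im\sigma|)^CB$, where $C$ does
not depend on $j$, $t$, $x$ or $\im\sigma$. Such factors are harmless. Indeed,
Stirling's formula and the zero of $1/\Gamma$ at the origin give
\begin{align}\label{Csigma}
  |C_\sigma|\lesssim\big|\sigma-\tfrac{d+1}2\big|\,e^{-\frac12(\im\sigma)^2}
  \qquad\text{for }0\le\re\sigma\le\tfrac{d+1}2.
\end{align}

\subsection{Estimates of $\omega_j$ when the frequency or
$\frac{|x|}{|t|}$ is small}

Set $B_j=2^{jD/2}$ if $j\le0$ and $B_j=2^{j(d-\re\sigma)}$ if $j\ge1$.

\begin{proposition}\label{inside}
Let $\sigma\in\mathbb C$ and $n\in\mathbb N$. If $j\le0$, or if
$|x|\le\frac{|t|}2$, then
\begin{align*}
  |\omega_j(x)|\lesssim_\sigma
  B_j\,(1+2^j|t|)^{-n}\,(1+|x|)^n\,\varphi_0(x).
\end{align*}
\end{proposition}

\begin{proof}
Write $\lambda=r\theta$ with $\theta\in S(\fa)$, and take
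$\nu=\sqrt{r^2+|\rho|^2}-|\rho|$ as a new variable. Then
\begin{align*}
  r=\sqrt{\nu(\nu+2|\rho|)},\qquad
  \frac{dr}r=\beta\,\frac{d\nu}\nu,\qquad
  \nu\partial_\nu=\beta\,r\partial_r,\qquad\text{where }
  \beta=\frac{\nu+|\rho|}{\nu+2|\rho|}.
\end{align*}
Both $\beta$ and $r-\nu$ are smooth functions of $\sqrt\nu$ near $0$, and of
$1/\nu$ near $+\infty$. So they are bounded on $(0,+\infty)$, and they remain
bounded after applying any power of $\nu\partial_\nu$. By \eqref{HC} and
\eqref{inversion},
\begin{align*}
  \omega_j(x)=C_0\,e^{it|\rho|}\int_Kdk\,e^{\langle\rho,A(kx)\rangle}
  \int_{S(\fa)}d\theta\,
  \underbrace{\int_0^{+\infty}\frac{d\nu}\nu\,b_j(\nu)\,e^{i(t+a)\nu}}_{I_j},
\end{align*}
where $a=\langle\theta,A(kx)\rangle$ satisfies $|a|\le|x|$ and
\begin{align*}
  b_j(\nu)=\psi(2^{-j}\nu)\,(\nu+|\rho|)^{-\sigma}\,\beta\,
  r^\ell\,|\bc(r\theta)|^{-2}\,e^{ia(r-\nu)}.
\end{align*}
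On the support of $b_j$ we have $\nu\asymp2^j$, hence $r\asymp2^{j/2}$ if
$j\le0$ and $r\asymp2^j$ if $j\ge1$. Lemma~\ref{rays} shows that
$|(\nu\partial_\nu)^nb_j|\lesssim_\sigma B_j(1+|x|)^n$ for every $n$,
uniformly in $k$ and $\theta$. Estimating $I_j$ either directly or after $n$
integrations by parts, we obtain
\begin{align}\label{Ij}
  |I_j|\lesssim_\sigma B_j\,(1+2^j|t+a|)^{-n}\,(1+|x|)^n.
\end{align}
If $|x|\le\frac{|t|}2$, then $|t+a|\ge\frac{|t|}2$. If $|x|>\frac{|t|}2$ and
$j\le0$, we use \eqref{Ij} with $n=0$, together with $1+2^j|t|\le2(1+|x|)$.
In both cases $|I_j|\lesssim_\sigma B_j(1+2^j|t|)^{-n}(1+|x|)^n$, and the
integral over $K$ produces $\varphi_0(x)$.
\end{proof}

\subsection{Estimates of $\omega_j$ in the remaining range}

In this subsection, $j\ge1$ and $\re\sigma=\frac{d+1}2$. We first show that
$\omega_j$ equals $J^{-1/2}\omega_j^\fp$ up to a summable error. For this we
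apply Proposition~\ref{waves} to a Dirac mass, smoothed at a scale slightly
smaller than the wavelength $2^{-j}$.

\begin{proposition}\label{kernels}
For all $x=\exp X$ with $X\ne0$,
\begin{align*}
  \big|\omega_j(x)-J(X)^{-\frac12}\omega_j^\fp(X)\big|\lesssim_\sigma
  2^{-\frac j4}\,\big\{1+(1+|t|)^M|x|^{-\frac{d-1}2}\big\}\,\Phi(x).
\end{align*}
\end{proposition}

\begin{proof}
Fix a radial function $f\in\mathcal C_c^\infty(\fp)$, supported in the unit
ball, such that $\int_\fp dX\,f(X)Q(X)=Q(0)$ for all polynomials $Q$ of degree
less than $d^2$. For instance, take $f=\eta Q_0$, where $\eta\ge0$ is a radial
bump function and $Q_0$ represents $Q\mapsto Q(0)$ on this space of
polynomials, for the inner product of $L^2(\eta\,dX)$. The polynomial $Q_0$
is radial by uniqueness. Set
\begin{align*}
  R=2^j,\qquad\varepsilon=R^{-1-\frac1{2d}},\qquad
  f_\varepsilon=\varepsilon^{-d}f(\cdot/\varepsilon),\qquad
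  g_\varepsilon=J^{-\frac12}f_\varepsilon.
\end{align*}

Let us estimate the error due to the smoothing. We have
\begin{align*}
  \mathcal Hg_\varepsilon(\lambda)=\int_\fp dY\,f_\varepsilon(Y)\,
  \big\{J(Y)^{\frac12}\varphi_{-\lambda}(\exp Y)\big\}.
\end{align*}
The function in braces equals $1$ at the origin. By \eqref{HC}, its
derivatives of order $d^2$ are $O((1+|\lambda|)^{d^2})$ in the unit ball.
Taylor's formula thus gives
\begin{align*}
  |\mathcal Hg_\varepsilon(\lambda)-1|\lesssim(\varepsilon R)^{d^2}
  =R^{-\frac d2}\qquad\text{for }|\lambda|\lesssim R.
\end{align*}
The multiplier $F_j(\sqrt{|\lambda|^2+|\rho|^2})$ is $O(R^{-(d+1)/2})$ and is
supported in a ball $|\lambda|\lesssim R$, whose Plancherel measure is
$O(R^d)$. Hence, by \eqref{inversion},
\begin{align}\label{error1}
  |\omega_j(x)-F_j(P)g_\varepsilon(x)|\lesssim R^{-\frac12}\varphi_0(x).
\end{align}
The same computation with the Euclidean Fourier transform yields
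\begin{align}\label{error2}
  |\omega_j^\fp(X)-F_j(P_\fp)f_\varepsilon(X)|\lesssim R^{-\frac12}.
\end{align}

We now compare the two smoothed kernels, by writing $F_j$ as a superposition
of cosines, as in \cite{CGT82}. Since $F_j$ is supported in $(0,+\infty)$,
\begin{align*}
  F_j(\mu)=\frac1\pi\int_\R ds\,\widehat F_j(s)\cos(s\mu)
  \quad\forall\,\mu\ge0,\qquad\text{where }
  \widehat F_j(s)=\int_0^{+\infty}d\mu\,F_j(\mu)\,e^{-is\mu}.
\end{align*}
Integrations by parts show that
$|\widehat F_j(s)|\lesssim_\sigma R^{1-\frac{d+1}2}(1+R|s-t|)^{-M-2}$, whence
\begin{align*}
  \int_\R ds\,|\widehat F_j(s)|\,(1+|s|)^M
  \lesssim_\sigma R^{-\frac{d+1}2}(1+|t|)^M.
\end{align*}
As $\|f_\varepsilon\|_{L^2(\fp)}\asymp R^{\frac d2+\frac14}$, it follows from
Proposition~\ref{waves} that
\begin{align}\label{error3}
  \big|J(X)^{\frac12}F_j(P)g_\varepsilon(x)-F_j(P_\fp)f_\varepsilon(X)\big|
  \lesssim_\sigma R^{-\frac14}(1+|t|)^M|X|^{-\frac{d-1}2}.
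\end{align}
To conclude, multiply \eqref{error2} and \eqref{error3} by $J(X)^{-1/2}$, add
\eqref{error1} and use \eqref{Phi}.
\end{proof}

The Euclidean kernels are summed by a classical argument (compare
\cite{Stri70}). This is the only place where the vanishing of $C_\sigma$ at
$\frac{d+1}2$ is needed.

\begin{lemma}\label{euclid}
Let $\sigma=\frac{d+1}2+i\gamma$ with $\gamma\in\R^*$. Then, uniformly in
$m\ge1$,
\begin{align*}
  \Big|\sum_{j=1}^m\omega_j^\fp(X)\Big|
  \lesssim\big(|\gamma|+|\gamma|^{-1}\big)\,|X|^{-\frac{d-1}2}
  \qquad\forall\,X\in\fp\smallsetminus\{0\}.
\end{align*}
\end{lemma}

\begin{proof}
The function $\zeta(\mu)=\chi(2^{-m}(\mu-|\rho|))-\chi(\mu-|\rho|)$ has
compact support in $(0,+\infty)$, and satisfies $0\le\zeta\le1$ and
$\|\zeta'\|_{L^1}\le2$. In polar coordinates,
\begin{align*}
  |X|^{\frac{d-1}2}\sum_{j=1}^m\omega_j^\fp(X)
  =\int_0^{+\infty}\frac{d\mu}\mu\,\zeta(\mu)\,\mu^{-i\gamma}\,e^{it\mu}\,
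  \mathcal B(\mu|X|),
\end{align*}
where $\mathcal B(v)$ is $(2\pi)^{-d/2}\sqrt v$ times the Bessel function of
order $\frac d2-1$. Recall from \cite[Chapter~IV, \S3]{StWe71} that
\begin{align*}
  \mathcal B(v)=
  \begin{cases}
    O(v^{\frac{d-1}2})&\text{if }0<v<1,\\
    c_+e^{iv}+c_-e^{-iv}+O(v^{-1})&\text{if }v\ge1.
  \end{cases}
\end{align*}
The two $O$ terms are integrable for $\frac{dv}v$, so they contribute $O(1)$.
With $a=|X|^{-1}$ and $\tau=t\pm|X|$, we are left with
\begin{align*}
  \int_a^{+\infty}d\mu\,\zeta(\mu)\,\mu^{-1-i\gamma}e^{i\tau\mu}
  =-\int_a^{+\infty}db\,\zeta'(b)\int_a^bd\mu\,\mu^{-1-i\gamma}e^{i\tau\mu}.
\end{align*}
Consider the inner integral. The part where $|\tau|\mu\le1$ is at most
$1+\frac2{|\gamma|}$ in modulus, as one sees by replacing $e^{i\tau\mu}$ by
$1$. The part where $|\tau|\mu\ge1$ is at most $3+|\gamma|$, after one
integration by parts.
\end{proof}

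\subsection{Estimates of $\omega_t^{\sigma,0}$ and
$\widetilde\omega_t^{\sigma,\infty}$}

It remains to add up the dyadic pieces. We shall use the elementary bound
\begin{align}\label{geometric}
  \sum_{j\in\mathbb Z}2^{ja}(1+2^j|t|)^{-n}\lesssim|t|^{-a}
  \qquad\text{for }0<a<n,
\end{align}
which is obtained by splitting the sum at $2^j|t|=1$.

\begin{theorem}\label{summed}
The following estimates hold for $t\in\R^*$ and $x\in\X$.
\begin{enumerate}[leftmargin=*,label=\textnormal{(\roman*)}]
\item For every $\sigma\in\mathbb C$,
\begin{align*}
  |\omega_t^{\sigma,0}(x)|\lesssim_\sigma
  (1+|t|)^{-\frac D2}\,(1+|x|)^{\frac D2+1}\,\Phi(x).
\end{align*}
\item For every $\kappa\ge0$, uniformly on the line $\re\sigma=\frac{d+1}2$,
\begin{align*}
  |\widetilde\omega_t^{\sigma,\infty}(x)|\lesssim\Phi(x)
  \begin{cases}
    |t|^{-\frac{d-1}2}&\textnormal{if }0<|t|<1,\\
    |t|^{-\kappa}\,(1+|x|)^{\kappa+d+4}&\textnormal{if }|t|\ge1.
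  \end{cases}
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Proposition~\ref{inside} with $n=\lfloor\frac D2\rfloor+1$. The sum
$\sum_{j\le0}2^{jD/2}(1+2^j|t|)^{-n}$ is bounded, and it is $O(|t|^{-D/2})$
by \eqref{geometric}.

(ii) Write $\sigma=\frac{d+1}2+i\gamma$. We may assume that $\gamma\ne0$,
since otherwise $C_\sigma=0$. By \eqref{Csigma}, the factor $C_\sigma$ absorbs
$|\gamma|^{-1}$ and all powers of $1+|\gamma|$.

Suppose that $|x|\le\frac{|t|}2$. We sum the estimates of
Proposition~\ref{inside}, where now $B_j=2^{j(d-1)/2}$. If $|t|<1$, then
$|x|<1$, and we take $n=d$ and use \eqref{geometric}. If $|t|\ge1$, we take
$n=\lceil\kappa\rceil+d$ and use
$\sum_{j\ge1}B_j(2^j|t|)^{-n}\lesssim|t|^{-\kappa}$.

Suppose that $|x|>\frac{|t|}2$. By Proposition~\ref{kernels} and
Lemma~\ref{euclid},
\begin{align*}
  \Big|C_\sigma\sum_{j=1}^m\omega_j(x)\Big|\lesssim
  \big\{1+(1+|t|)^M|t|^{-\frac{d-1}2}\big\}\,\Phi(x)
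\end{align*}
uniformly in $m$. If $|t|<1$, the expression in braces is
$O(|t|^{-(d-1)/2})$. If $|t|\ge1$, it is $O(|t|^{d+4})$ because
$M-\frac{d-1}2\le d+4$, and
$|t|^{d+4}\le|t|^{-\kappa}(2|x|)^{\kappa+d+4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Multiply (i) by $|C_\sigma|$ and use \eqref{Csigma}. Then add (ii) with
$\kappa=\frac D2$, and recall the definition \eqref{Phi} of $\Phi$.
\end{proof}

\begin{remark}
The partial sums have been bounded at every point of $\X$. They converge
locally uniformly off the sphere $|x|=|t|$. This follows from
Propositions~\ref{inside} and~\ref{kernels} and from the proof of
Lemma~\ref{euclid}, in which the terms with $j\ge m$ contribute $O(2^{-m})$
when $|X|$ and $|\tau|$ stay away from $0$. So
$\widetilde\omega_t^\sigma$ is continuous off this sphere, and
Theorem~\ref{main1} holds at each point there. On the sphere itself, it holds
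for every limit value of the partial sums.
\end{remark}

\section{Dispersive estimates}\label{S4}

As in \cite{AnPi14,AnZh24}, the dispersive property is deduced from the kernel
estimates by interpolation. For an integrable $K$-bi-invariant function $h$,
\begin{align}\label{Herz}
  \|\cdot*\,h\|_{L^2\to L^2}=\sup_{\lambda\in\fa}|\mathcal Hh(\lambda)|
  \le\int_Gdx\,|h(x)|\,\varphi_0(x)
\end{align}
by the Plancherel theorem on $\X$ (this is Herz's criterion). For $h\in L^p$,
H\"older's inequality gives
\begin{align}\label{Holder}
  \|\cdot*\,h\|_{L^{p'}\to L^\infty}\le\|h\|_{L^p}.
\end{align}
Consider the shells $S_n=\{n\le|x|<n+1\}$, where $n\in\mathbb N$. According
to \eqref{volume}, for each $2<p\le+\infty$ there are $C,c>0$ such that
\begin{align}\label{shells}
  \|\Phi\|_{L^2(S_n)}\lesssim(1+n)^C\qquad\text{and}\qquad
  \|\Phi\|_{L^p(S_n)}\lesssim e^{-cn}.
\end{align}

\begin{proof}[Proof of Theorem~\ref{main2}]
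The adjoint of $W_t^\sigma$ is $W_{-t}^\sigma$, so we may assume that
$\widetilde q\le q$. Define $\vartheta\in(0,1)$ and $p\in(2,+\infty]$ by
\begin{align*}
  \vartheta=1-\frac2q\qquad\text{and}\qquad
  \frac\vartheta p=\frac1{\widetilde q}-\frac1q.
\end{align*}
Interpolation with parameter $\vartheta$ between $L^2\to L^2$ and
$L^{p'}\to L^\infty$ then gives $L^{\widetilde q'}\to L^q$. We treat
separately the operators
\begin{align*}
  W_t^{\sigma,0}=\chi(P-|\rho|)\,W_t^\sigma\qquad\text{and}\qquad
  W_t^{\sigma,\infty}=W_t^\sigma-W_t^{\sigma,0}.
\end{align*}

The kernel of $W_t^{\sigma,0}$ is $\omega_t^{\sigma,0}$. Let $h_n$ be the
restriction of $(1+|t|)^{D/2}\omega_t^{\sigma,0}$ to $S_n$. By
Theorem~\ref{summed}(i) and \eqref{Herz}--\eqref{shells}, the $L^2\to L^2$
norm of the convolution by $h_n$ grows at most polynomially in $n$, while its
$L^{p'}\to L^\infty$ norm decays exponentially, both uniformly in $t$. By the
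Riesz--Thorin theorem its $L^{\widetilde q'}\to L^q$ norm decays
exponentially too. Summing over $n$, we get
\begin{align}\label{low}
  \|W_t^{\sigma,0}\|_{L^{\widetilde q'}\to L^q}\lesssim(1+|t|)^{-\frac D2}.
\end{align}

Next, consider the analytic family $z\mapsto C_zW_t^{z,\infty}$ in the strip
$0\le\re z\le\frac{d+1}2$. It is uniformly bounded on $L^2$, by
\eqref{Csigma} and because $P\ge|\rho|>0$. When $\re z=\frac{d+1}2$, we apply
Theorem~\ref{summed}(ii) with $\kappa=\frac D{2\vartheta}$, together with
\eqref{Holder} and \eqref{shells}. They show that the $L^{p'}\to L^\infty$
norm is $O(|t|^{-(d-1)/2})$ for $|t|<1$ and $O(|t|^{-\kappa})$ for $|t|\ge1$.
Let $\sigma_0=\vartheta\,\frac{d+1}2=(d+1)(\frac12-\frac1q)$. Since
$C_{\sigma_0}\ne0$, Stein's interpolation theorem
\cite[Chapter~V, \S4]{StWe71} yields
\begin{align}\label{high}
  \|W_t^{\sigma_0,\infty}\|_{L^{\widetilde q'}\to L^q}\lesssim
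  \begin{cases}
    |t|^{-(d-1)(\frac12-\frac1q)}&\text{if }0<|t|<1,\\
    |t|^{-\frac D2}&\text{if }|t|\ge1.
  \end{cases}
\end{align}

Finally, let $\sigma=\sigma_0+2a$ with $a>0$. Interpolation between $L^2$ and
$L^\infty$ gives $\|e^{s\Delta}\|_{L^q\to L^q}\le e^{-2|\rho|^2s/q}$, so
$(-\Delta)^{-a}=\Gamma(a)^{-1}\int_0^{+\infty}ds\,s^{a-1}e^{s\Delta}$ is
bounded on $L^q$. Hence \eqref{high} also holds for
$W_t^{\sigma,\infty}=(-\Delta)^{-a}W_t^{\sigma_0,\infty}$. Adding
\eqref{low} completes the proof.
\end{proof}

\end{document}
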